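\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\title{A short proof of the BMO property\\ of the $\alpha$-Wilton functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakhtawar, Carminati and Lee, building on work of Marmi--Moussa--Yoccoz and of Lee--Marmi--Petrykiewicz--Schindler, proved that the Wilton function $W_\alpha$ is in BMO for every $\alpha\in[1-g,g]$, where $g=\frac{\sqrt5-1}{2}$. We give a short, self-contained proof which treats all these parameters at once. It shows that $W_\alpha$ lies within a bounded distance of an explicit sum of logarithmic bumps centred at the rationals, the same for every $\alpha$. The proof uses neither convergents nor invariant measures, and it does not assume the case $\alpha=1/2$. We also recover, without the theory of matching, the fact that the interval $[1-g,g]$ cannot be enlarged.
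\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1]$ and put $\bar\alpha=\max(\alpha,1-\alpha)$. Nakada's \emph{$\alpha$-continued fractions} \cite{Na81}, in their folded form, are generated by the map
\[
A_\alpha:(0,\bar\alpha]\to[0,\bar\alpha],\qquad
A_\alpha(x)=\left|\frac1x-\left[\frac1x+1-\alpha\right]\right|,
\]
where $[\cdot]$ is the integer part. For irrational $x$ let $x_0=|x-[x+1-\bar\alpha]|$, $x_j=A_\alpha^j(x_0)$, $\beta_j=x_0x_1\cdots x_j$ and $\beta_{-1}=1$. The \emph{$\alpha$-Wilton function} is the $1$-periodic function
\begin{equation}\label{eq:W}
W_\alpha(x)=\sum_{j=0}^\infty(-1)^j\beta_{j-1}\log\frac1{x_j}.
\end{equation}
The case $\alpha=1$ comes from Wilton's work on trigonometric series with divisor coefficients \cite{Wi33}. Without the alternating signs, \eqref{eq:W} is a Brjuno function. Throughout, $g=\frac{\sqrt5-1}{2}$.

The purpose of this note is to give a simple proof of the main theorem of \cite{BCL}.

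\begin{thm}[Bakhtawar--Carminati--Lee]\label{main}
For every $\alpha\in[1-g,g]$, the function $W_\alpha$ belongs to $\BMO$.
\end{thm}

The existing proof has three stages. The case $\alpha=1/2$ follows from a theorem of Marmi--Moussa--Yoccoz \cite[Theorem 3.3]{MMY97}, which bounds the spectral radius of $f\mapsto xf(1/x)$ on a space of even periodic BMO functions. Lee--Marmi--Petrykiewicz--Schindler \cite{LMPS} then showed that $W_\alpha-W_{1/2}$ is bounded for $\alpha\in[1/2,g]$, and \cite[Section 4]{BCL} does the same for $\alpha\in[1-g,1/2]$. The last two stages replace $W_\alpha$ by a series in the denominators of the convergents, and then follow two expansions of the same number side by side. In \cite{BCL} this is done by an induction over four possible states.

We replace all three stages by a comparison with one explicit function. Rationals are always written as $r=p/q$ in lowest terms with $q\ge1$. Let $\|x\|=\operatorname{dist}(x,\Z)$, so that $A_{1/2}(x)=\|1/x\|$. The map $A_{1/2}$ lowers denominators, so there is a least $\ell(r)\ge0$ with $A_{1/2}^{\ell(r)}(\|r\|)=0$. With $\log^+=\max(\log,0)$, put
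\begin{equation}\label{eq:V}
\sigma(r)=(-1)^{\ell(r)},\qquad
\varphi_r(x)=\frac1q\log^+\frac1{3q^2|x-r|},\qquad
V=\sum_{r\in\Q}\sigma(r)\varphi_r .
\end{equation}
Theorem \ref{main} is an immediate consequence of the following statement.

\begin{thm}\label{model}
The function $V$ belongs to $\BMO$, and $\|W_\alpha-V\|_\infty<8$ for every $\alpha\in[1-g,g]$.
\end{thm}

The function $V$ is in BMO because bumps with comparable denominators do not overlap. It is close to $W_\alpha$ because it solves the functional equation of $W_\alpha$ up to a bounded error: on $(0,g)$, the terms of $V(x)$ and $xV(1/x)$ indexed by $r$ and $1/r$ almost cancel. The proof occupies Sections \ref{sec:prel} and \ref{sec:bmo} and quotes no earlier result. In Section \ref{sec:opt}, which is not needed for Theorem \ref{main}, we also prove the companion result \cite[Theorem 1.2]{BCL}.

\begin{thm}[Bakhtawar--Carminati--Lee]\label{optimal}
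The function $W_\alpha$ is not in $\BMO$ in the following cases:
\begin{enumerate}
\item[\rm(i)] $\alpha\in(g,1]\cap\Q$;
\item[\rm(ii)] $\alpha=u_m:=F_{2m}/F_{2m+2}$ with $m\ge1$, where $F_0=0,F_1=1,F_2=1,\dots$ are the Fibonacci numbers. These rationals increase to $1-g$.
\end{enumerate}
\end{thm}

Several ingredients have precedents. Viewing \eqref{eq:W} as a Neumann series is the method of \cite{MMY97}. Studying the difference of two such functions through its own functional equation is done, for example, by Burrin--Lee--Marmi \cite{BLM}, and the substitution in our Lemma \ref{lem:sign} also appears in their Proposition 2.1. The complex Brjuno and Wilton functions are exact sums of dilogarithms indexed by $\Q$ \cite{MMY01,LMPS}, and $V$ can be regarded as a crude real analogue. Finally, $\ell(r)$ is the length of a geodesic continued fraction in the sense of Beardon--Hockman--Short \cite{BHS}, a notion which Nakada \cite{Na22} applied to the entropy of $\alpha$-continued fractions. Lemma \ref{lem:sign} is an elementary parity statement from that circle of ideas.

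\section{Notations and preliminary results}\label{sec:prel}

\subsection{Mean oscillation}

Functions are identified when they agree almost everywhere. A function $f\in L^1_{\rm loc}(\R)$ is in $\BMO$ when
\[
\|f\|_*=\sup_I\ \inf_{c\in\R}\ \frac1{|I|}\int_I|f-c|<\infty,
\]
where $I$ runs over the compact intervals. This seminorm is within a factor $2$ of the one in which $c$ is the mean of $f$ on $I$. It is invariant under affine changes of variable, and $\|f\|_*\le\|f\|_\infty$.

We recall the standard example
\begin{equation}\label{eq:log}
\big\|\log^+(1/|x|)\big\|_*\le2 .
\end{equation}
Indeed, by symmetry we may take $I=[a,b]$ with $|a|\le b$. On $I$ we have $0\le\log^+(1/|x|)-\log^+(1/b)\le\log(b/|x|)$, and the mean of $\log(b/|x|)$ on $I$ is at most $1$ if $a\ge0$ and at most $2$ if $a<0$.

\subsection{The operator of the functional equation}

For $f\in L^1(0,\bar\alpha)$ let $Tf(x)=xf(A_\alpha(x))$. On $(0,\bar\alpha)$, the definition \eqref{eq:W} reads
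\begin{equation}\label{eq:neumann}
W_\alpha=\sum_{j\ge0}(-T)^jL,\qquad L(x)=-\log x .
\end{equation}

\begin{lem}\label{lem:T}
For $\alpha\in(0,1]$, $0<h\le\bar\alpha$ and $f\in L^1(0,\bar\alpha)$, we have $\int_0^h|Tf|\le(2h^3+h^2)\|f\|_1$.
\end{lem}

\begin{proof}
The function $G(y)=\big|f(|y-[y+1-\alpha]|)\big|$ is $1$-periodic, and its integral over a period is $\int_0^{\alpha}|f|+\int_0^{1-\alpha}|f|\le2\|f\|_1$. Substituting $y=1/x$, we get
\[
\int_0^h|Tf|=\int_{1/h}^\infty G(y)\frac{dy}{y^3}
\le2\|f\|_1\sum_{k\ge0}\frac1{(k+1/h)^3}
\le2\|f\|_1\Big(h^3+\frac{h^2}2\Big).\qedhere
\]
\end{proof}

\subsection{The signs $\sigma(r)$}

By definition, $\sigma$ is even and $1$-periodic, $\sigma(0)=1$, and $\sigma(1/r)=-\sigma(r)$ for $0<r\le1/2$. The last relation persists up to the golden number.

\begin{lem}\label{lem:sign}
For every rational $r\in(0,g)$, we have $\sigma(1/r)=-\sigma(r)$.
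\end{lem}

\begin{proof}
Put $\tau(r)=\sigma(r)\sigma(1/r)$, so that $\tau=-1$ on $(0,1/2]$. For $1/2<r<1$ let $r'=1/r-1$. Since $1/(1-r)=1/r'+1$, we have
\[
\sigma(1/r)=\sigma(r'),\qquad
\sigma(r)=\sigma(1-r)=-\sigma\big(1/(1-r)\big)=-\sigma(1/r').
\]
Hence $\tau(r)=-\tau(r')$. The map $r\mapsto r'$ is decreasing, fixes $g$ and lowers denominators. So if $1/2<r<g$, then $g<r'<1$, $0<r''<g$ and $\tau(r)=\tau(r'')$. The lemma follows by induction on the denominator.
\end{proof}

\section{BMO property for $\alpha\in[1-g,g]$}\label{sec:bmo}

We need two properties of $V$. Neither involves $\alpha$.

\begin{pro}\label{pr:bmo}
The series defining $V$ converges absolutely almost everywhere and in $L^1_{\rm loc}(\R)$. Its sum is even and $1$-periodic, and $\|V\|_*\le10$.
\end{pro}

\begin{pro}\label{pr:eq}
The function $E(x)=V(x)+xV(1/x)+\log x$ satisfies $|E|\le3$ almost everywhere on $(0,g)$.
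\end{pro}

\begin{proof}[Proof of Theorems \ref{model} and \ref{main}]
The hypothesis on $\alpha$ means that $\bar\alpha\le g$. By Lemma \ref{lem:T}, the norm of $T$ on $L^1(0,\bar\alpha)$ is at most $2g^3+g^2<0.86$. Thus \eqref{eq:neumann} converges in $L^1$ and absolutely almost everywhere, and $W_\alpha=(1+T)^{-1}L$.

Since $V$ is even and $1$-periodic, $V(A_\alpha(x))=V(1/x)$. Hence $(1+T)V=L+E$ on $(0,\bar\alpha)$, and so
\[
|V-W_\alpha|=\Big|\sum_{j\ge0}(-T)^jE\Big|\le3\sum_{j\ge0}g^j<8
\qquad\text{a.e. on }(0,\bar\alpha).
\]
The bound extends to $\R$, because $W_\alpha(x)=W_\alpha(x_0)$ and $V(x)=V(x_0)$. In particular, $\|W_\alpha\|_*\le\|V\|_*+8\le18$.
\end{proof}

\subsection{Proofs of the two propositions}

For $r=p/q$, the bump $\varphi_r$ vanishes outside the interval $J_r=\{x:|x-r|<1/(3q^2)\}$. By integration and by \eqref{eq:log},
\begin{equation}\label{eq:bump}
\int_\R\varphi_r=\frac{|J_r|}q,\qquad \|\varphi_r\|_*\le\frac2q .
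\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:bmo}]
For $n\in\Z$ we have $\varphi_{n\pm r}(n\pm x)=\varphi_r(x)$ and $\sigma(n\pm r)=\sigma(r)$, and
\[
\int_0^1\sum_{r\in\Q}\varphi_r=\sum_{r\in\Q\cap[0,1)}\int_\R\varphi_r\le\sum_{q\ge1}\frac2{3q^2}<\infty .
\]
This gives the convergence and the symmetries.

Write $V=\sum_{k\ge0}V_k$, where $V_k$ collects the terms with $2^k\le q<2^{k+1}$. The intervals $J_r$ occurring in $V_k$ are pairwise disjoint: for two distinct such rationals $p/q$ and $p'/q'$,
\[
\frac1{3q^2}+\frac1{3q'^2}=\frac1{3qq'}\Big(\frac q{q'}+\frac{q'}q\Big)<\frac1{qq'}\le\Big|\frac pq-\frac{p'}{q'}\Big| .
\]
Fix an interval $I$. By \eqref{eq:bump}, the terms of $V_k$ with $J_r\subset I$ have total $L^1$ norm at most $2^{-k}|I|$. Any other $J_r$ which meets $I$ contains an endpoint of $I$. So there are at most two other terms to consider, and each has seminorm at most $2\cdot2^{-k}$. Therefore $\|V_k\|_*\le5\cdot2^{-k}$, and we sum over $k$.
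\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:eq}]
No interval $J_r$ contains $g$. Otherwise $|r+1/g|<\sqrt5+1/3<3$, and the nonzero integer $p^2+pq-q^2=q^2(r-g)(r+1/g)$ would have modulus less than $1$. By periodicity, no $J_r$ contains $1/g=1+g$ either. Also, $0\in J_r$ only for $r=0$.

Let $x\in(0,g)$ be an irrational such that the series $V(x)$ and $V(1/x)$ converge absolutely. By the above, $x\in J_r$ forces $0\le r<g$, and $1/x\in J_s$ forces $s>1/g$. Writing $s=1/r$ and using Lemma \ref{lem:sign}, we obtain
\begin{equation}\label{eq:pair}
E(x)=\varphi_0(x)+\log x+\sum_{r\in\Q\cap(0,g)}\sigma(r)\big(\varphi_r(x)-x\varphi_{1/r}(1/x)\big).
\end{equation}
Here $\varphi_0(x)+\log x=\log\max(x,1/3)$ has modulus at most $\log3$.

Now fix $r=p/q\in(0,g)$ and put $d=|qx-p|$. The two paired terms are values of one function:
\[
\varphi_r(x)=f(q),\qquad x\varphi_{1/r}(1/x)=f(p/x),\qquad\text{where}\quad f(t)=\frac1t\log^+\frac1{3dt}.
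\]
Both vanish unless $d<1/3$, and for each $q$ at most one $p$ satisfies this inequality. Suppose that it holds. The function $f$ is continuous, and since $1+\log u\le u$, we have $|f'(t)|\le1/(3dt^3)$ for $t\ne1/(3d)$. The points $q$ and $p/x$ are at distance $d/x$. Every $t$ between them satisfies $tx\ge p-d\ge2/3$ and $t\ge qp/(p+d)\ge3q/4$. Hence, taking the maximum over these $t$,
\[
|f(q)-f(p/x)|\le\frac dx\,\max_t\frac1{3dt^3}=\max_t\frac1{3(tx)t^2}\le\frac1{q^2}.
\]
Inserting this in \eqref{eq:pair} gives $|E(x)|\le\log3+\pi^2/6<3$.
\end{proof}

\section{Behaviour of $W_\alpha$ near $\bar\alpha$ for rational $\alpha$}\label{sec:opt}

As in \cite[Section 3]{BCL}, the obstruction to BMO is a logarithmic singularity with opposite signs on its two sides. We detect it by counting steps, in place of the results on matching used there.

Let $\alpha\in(0,1]$ be rational. For rational $\xi\in[0,\bar\alpha]$, let $n(\xi)$ be the least $n\ge0$ with $A_\alpha^n(\xi)=0$. It is finite because $A_\alpha$ lowers the denominator of every rational in its domain, apart from $A_1(1)=0$.

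\begin{lem}\label{lem:odd}
If $n(\alpha)-n(1-\alpha)$ is odd, then $W_\alpha\notin\BMO$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{optimal}]
(i) For $\alpha=1$ we have $n(1)=1$ and $n(0)=0$. For $g<\alpha<1$ we have $0<1/\alpha-1<\alpha$, so $A_\alpha(\alpha)=1/\alpha-1$. The reciprocal of this number is $1/(1-\alpha)-1$. Since $A_\alpha(x)$ depends only on $1/x$ modulo $1$, it follows that $A_\alpha^2(\alpha)=A_\alpha(1-\alpha)$. Thus $n(\alpha)=n(1-\alpha)+1$, and Lemma \ref{lem:odd} applies.

(ii) Put $s_k=F_k/F_{k+2}\in[0,1/2]$, so that $u_m=s_{2m}$. The Fibonacci recursion gives
\[
s_0=0,\qquad \frac1{s_1}=2,\qquad \frac1{s_k}=3-s_{k-2}\quad(k\ge2),\qquad \frac1{1-s_{2m}}=2-s_{2m-1}.
\]
In particular, $u_m$ increases to $1-g$, the smaller fixed point of $u\mapsto1/(3-u)$. For $\alpha=u_m$, every $-s_k$ lies in $[\alpha-1,\alpha)$. So the orbits of $\alpha$ and $1-\alpha$ are
\[
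s_{2m}\mapsto s_{2m-2}\mapsto\dots\mapsto s_0=0,\qquad
1-s_{2m}\mapsto s_{2m-1}\mapsto s_{2m-3}\mapsto\dots\mapsto s_1\mapsto0 .
\]
Thus $n(\alpha)=m$ and $n(1-\alpha)=m+1$, and Lemma \ref{lem:odd} applies again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:odd}]
Suppose that $W=W_\alpha$ is in BMO, and hence locally integrable. On $(0,\bar\alpha)$ we have $W-L=-TW$, so Lemma \ref{lem:T} gives
\begin{equation}\label{eq:zero}
\int_0^h|W(y)+\log y|\,dy=O(h^2)\qquad(h\to0^+).
\end{equation}

Let $N$ be the denominator of $\alpha$. The map $A_\alpha$ is continuous at every rational $\eta\in(0,\bar\alpha]$ with denominator at most $N$. Indeed, if $\eta<1$, then $1/\eta$ has denominator less than $N$, so $1/\eta\notin\alpha+\Z$. If $\eta=1$, then $\alpha=1$ and $A_1(x)=1/x-1$ on $(1/2,1]$.

Let $x$ tend to $\bar\alpha$ from one side. Then $x_0\to\xi$, where $\xi=\bar\alpha$ on the left and $\xi=1-\bar\alpha$ on the right. Put $n=n(\xi)$. By continuity, $x_j\to A_\alpha^j(\xi)$ for $0\le j\le n$. These limits are positive for $j<n$, while $x_n\to0$. Moreover, $A_\alpha$ is a M\"obius map on each small one-sided neighbourhood of a positive point. So $x\mapsto x_n$ is a M\"obius map, and hence bi-Lipschitz, on a one-sided neighbourhood of $\bar\alpha$. Splitting \eqref{eq:W} after $n$ terms, we find there that
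\[
(-1)^nW(x)=O(1)+\beta_{n-1}\log\frac1{x_n}+\beta_{n-1}\big(W(x_n)+\log x_n\big).
\]
The second term tends to $+\infty$, because $\beta_{n-1}$ has a positive limit. By \eqref{eq:zero}, the third has mean $O(h)$ on the one-sided neighbourhood of length $h$.

The values of $n$ on the two sides have opposite parity. So the means of $W$ on $(\bar\alpha-h,\bar\alpha)$ and on $(\bar\alpha,\bar\alpha+h)$ tend to infinity with opposite signs as $h\to0^+$. This is impossible, since they differ by at most $2\|W\|_*$.
\end{proof}

\end{document}
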